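\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}

\title{Matter rogue waves and breathers localized in both spatial directions in quasi-two-dimensional Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the attractive quasi-two-dimensional Gross-Pitaevskii equation has rogue waves and breathers that approach a uniform background in every direction of the plane. The solutions obtained by reduction to one dimension are, by contrast, infinite ridges. Our rogue waves are smooth, exist for all time and converge uniformly to the modulationally unstable background in the past and in the future. They depend on an arbitrary function, and their peak-to-background ratio can be as large as desired. Our breathers consist of a Townes soliton on the background and are planar counterparts of the Kuznetsov-Ma breather. A similarity transformation carries both families to time-dependent harmonic traps. We also obtain vector localized solutions for two-component condensates. The proofs take the radius as the evolution variable and do not use integrability.
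\end{abstract}

\section{Introduction}

Bose-Einstein condensates (BECs) with tunable interactions allow nonlinear matter waves to be prepared and imaged directly. Their mean-field dynamics obeys the Gross-Pitaevskii (GP) equation, a nonlinear Schr\"odinger (NLS) equation with a trap. For attractive interactions a uniform condensate is modulationally unstable. In one dimension it supports rogue waves (RWs), which leave the background and return to it \cite{pere,akh,blud}, and Kuznetsov-Ma (KM) breathers, which are localized in space and periodic in time \cite{kuz,ma}. Experiments have produced the one-dimensional Peregrine RW \cite{romero} and the two-dimensional Townes soliton \cite{chen,bakkali}.

Much less is known about RWs and breathers in two dimensions, where the equation is not integrable. Manikandan, Senthilvelan and Kraenkel \cite{msk} reduced the trapped equation to the one-dimensional NLS equation and so obtained scalar and vector RWs and breathers. Their densities depend on a single linear combination of the two coordinates, so they are constant along entire lines. Numerical work indicates that the line Peregrine wave is strongly unstable in the transverse direction \cite{klein}. Coppini and Santini \cite{cs} describe waves with slow transverse modulation, to leading order and for a limited time. Two-dimensional RW events have been generated numerically \cite{adri}, and exact ones are known for specially designed space-dependent coefficients \cite{laser}.

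Among rigorous results, Bona, Ponce, Saut and Sparber \cite{bpss} showed that dispersive focusing creates arbitrarily high peaks in any dimension. Their solutions are controlled on a finite time interval. Solutions that disperse in one time direction are known for the stable, repulsive background \cite{gnt}. For semilinear wave and Klein-Gordon equations on a zero background, there are RWs when the coefficients vary \cite{henn}, and there are breathers with slowly decaying tails \cite{sch,ms}. We know of no earlier existence proof for a RW or a KM breather of the attractive planar equation that tends to a nonzero uniform background in all directions. One obstacle is that a continuum of unstable modes, with no spectral gap, must be controlled for all time. Another is that the background creates quadratic terms, which are of long range in two dimensions.

In this paper we construct both kinds of solution. For the RWs we prescribe the real part of the wave function at the centre for all times (Theorem~\ref{t1}). The smallness condition on this function does not limit its height, so every amplification factor can be reached or exceeded (Corollary~\ref{c1}). For the breathers we show that every sufficiently narrow Townes soliton persists on the background as an exactly periodic solution (Theorem~\ref{t2}).

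Treating a space coordinate as the evolution variable goes back to Kirchg\"assner \cite{kirch}; see \cite{scheel} for the radial version. Groves and Schneider \cite{gs} used the Hamiltonian of such an evolution to control infinitely many oscillatory modes over long finite distances. In the plane, geometric spreading makes a version of this control valid up to infinite radius. We combine it with the continuity equation, which compensates for the missing spectral gap.

The paper is arranged as follows. Sec.~2 removes the trap and sets up the radial problem. Sec.~3 constructs the RWs and the breathers. Sec.~4 treats two-component condensates, and Sec.~5 concludes. Two lemmas are proved in the Appendix.

\section{The model and its radial form}

We consider the equation studied in \cite{msk},
\begin{equation}\label{gp}
i\psi_t+\frac f2\Delta\psi+R|\psi|^2\psi+\frac12\beta^2(t)|\mathbf x|^2\psi=0,\qquad \mathbf x\in\mathbb R^2 .
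\end{equation}
Here $f,R>0$ are constants, as they are for the solutions of \cite{msk}. Let the functional parameter $F_1(t)$ satisfy $F_1'>0$ and
\begin{equation}\label{constraint}
2\frac{F_1'''}{F_1'}-3\Big(\frac{F_1''}{F_1'}\Big)^2+4f\beta^2=0
\end{equation}
on some time interval. This is the constraint of \cite{msk}, where the first denominator is printed as $F_1$. It says that $\chi=-F_1''/(2F_1')$ solves $\chi'+\chi^2=f\beta^2$. The classical lens transformation \cite{kagan},
\begin{equation}\label{lens}
\psi=\sqrt{\frac{fF_1'}{2R}}\;u\big(\sqrt{F_1'}\,\mathbf x,T\big)\exp\Big(iT+\frac{i\chi|\mathbf x|^2}{2f}\Big),\qquad T=\frac f2F_1(t)+T_0,
\end{equation}
keeps both space variables. Substituting it and renaming $T$ as $t$, we get
\begin{equation}\label{nls}
iu_t+\Delta u+(|u|^2-1)u=0 .
\end{equation}
The background is $u=1$, and $|u|$ is the ratio of $|\psi|$ to the background amplitude. The trap therefore amplifies peak and background by the same factor. Every global solution of \eqref{nls} solves \eqref{gp} on the whole interval where $F_1'>0$. This covers both choices made in \cite{msk}, $F_1=b_2t^2+b_1t+b_0$ and $F_1=1+\tanh b_0t$.

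From now on $u$ is radial and $\Delta=\partial_r^2+r^{-1}\partial_r$. For $\eps>0$, the substitution $u(r,t)=1+v(r/\eps,t/\eps^2)$ gives
\begin{equation}\label{v}
\Delta v+iv_t+\eps^2\big(2\re v+N(v)\big)=0,\qquad N(v)=2v\re v+|v|^2(1+v).
\end{equation}
We take $\eps=1$ for RWs and $\eps\ll1$ for breathers.

\subsection{Norms}

Norms are taken in the variable $t$ at fixed $r$. For a function of period $P\ge1$ we put
\[
\hat h(\tau)=\int_0^Ph\,e^{-i\tau t}dt,\qquad \|h\|_m^2=\frac1P\sum_{\tau\in(2\pi/P)\mathbb Z}(1+\tau^2)^m|\hat h(\tau)|^2 .
\]
On $\mathbb R$ we use the corresponding $H^m$ norm. We write $\|h\|=\|h\|_0$, $\langle h_1,h_2\rangle=\re\int h_1\bar h_2\,dt$ and
\[
[v](r)=\|v(r)\|_{1/2}+\|v_r(r)\| .
\]
Constants implied by $\lesssim$ do not depend on $P$, on $\eps$, or on the parameters $D,\gamma,\delta$ introduced below.

We use the following standard facts, which hold on $\mathbb R$ and uniformly in $P\ge1$. There are embeddings $H^{1/4}\subset L^4$ and $H^{1/2}\subset L^6$. The space $H^m$ is an algebra for $m>1/2$. For $0<m_1,m_2<1/2$, multiplication maps $H^{m_1}\times H^{m_2}$ into $H^{m_1+m_2-1/2}$, whence
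\begin{equation}\label{prod}
\|N(v)\|_{1/8}\lesssim\|v\|_{3/8}^2+\|v\|_{3/8}^3 .
\end{equation}
Splitting the frequencies at $|\tau|=\Omega\ge2$, as in \cite{bg}, gives
\begin{equation}\label{log}
\|h\|_{L^\infty}\lesssim(\log\Omega)^{1/2}\|h\|_{1/2}+\Omega^{-1/8}\|h\|_{5/8}.
\end{equation}

\subsection{Radial kernels}

In terms of Bessel functions, define
\[
S_k(r,s)=\frac\pi2\big(J_0(kr)Y_0(ks)-Y_0(kr)J_0(ks)\big),\qquad S_0(r,s)=\log\frac sr .
\]
Then $y=\int_0^rS_kh\,s\,ds$ is the regular solution of $(\Delta+k^2)y=-h$ with $y(0)=0$. With $r_<=\min(r,s)$ and $r_>=\max(r,s)$, define also
\[
G_\kappa(r,s)=I_0(\kappa r_<)\Big(K_0(\kappa r_>)-\frac{K_0(\kappa D)}{I_0(\kappa D)}I_0(\kappa r_>)\Big),\qquad G_0(r,s)=\log\frac D{r_>}.
\]
Then $y=\int_0^DG_\kappa h\,s\,ds$ is the regular solution of $(\Delta-\kappa^2)y=-h$ with $y(D)=0$. For $\kappa>0$ we allow $D=\infty$.

\begin{lemma}\label{kern}
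For $k,\kappa>0$,
\begin{align}
s\big(k|S_k|+|\partial_rS_k|\big)&\lesssim(s/r)^{1/2}\qquad(s\le r),\label{k1}\\
s\big(\kappa G_\kappa+|\partial_rG_\kappa|\big)&\lesssim e^{-\kappa|r-s|/2},\label{k2}\\
\int_0^D\big(\kappa G_\kappa+|\partial_sG_\kappa|\big)\,ds&\lesssim\log\Big(1+\frac1{\kappa r}\Big).\label{k3}
\end{align}
For $\kappa=0$ the integral in \eqref{k3} equals $\log(D/r)$.
\end{lemma}

The proof is in the Appendix.

\subsection{Radial energy}

The nonlinearity $N$ is the gradient of $\Phi_3+\Phi_4$, where $\Phi_3(v)=\int|v|^2\re v\,dt$ and $\Phi_4(v)=\frac14\int|v|^4dt$. If $v$ solves \eqref{v}, then $w=r^{1/2}v$ solves
\[
w_{rr}+\frac{w}{4r^2}+iw_t+\eps^2\big(2\re w+r^{-1/2}\nabla\Phi_3(w)+r^{-1}\nabla\Phi_4(w)\big)=0 .
\]
Define
\begin{equation}\label{E}
E(r)=\frac12\|w_r\|^2+\frac{\|w\|^2}{8r^2}+\frac12\langle iw_t,w\rangle+\eps^2\Big(\|\re w\|^2+\frac{\Phi_3(w)}{r^{1/2}}+\frac{\Phi_4(w)}r\Big).
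\end{equation}
Pairing the equation with $w_r$ yields
\begin{equation}\label{dE}
E'(r)=-\frac{\|w\|^2}{4r^3}-\eps^2\Big(\frac{\Phi_3(w)}{2r^{3/2}}+\frac{\Phi_4(w)}{r^2}\Big)\le C\eps^2r^{-3/2}\|w\|_{1/2}^3 .
\end{equation}
This holds for periodic solutions that are continuous in $r$ with values in $H^{1/2}$ and $C^1$ with values in $L^2$. To see it, do the pairing for each Fourier mode, integrate in $r$ and sum, using that $N:H^{1/2}\to L^2$ is continuous. Both constructions rest on the integrability of $r^{-3/2}$ at infinity.

\section{Construction of RWs and breathers}

\subsection{Case 1: localization in space and time}

\subsubsection{Characteristics of RWs}

Take $\eps=1$ and write $v=a+ib$. The operator $\mathcal Av=iv_t+2\re v$ acts on $(\hat a,\hat b)$ as the matrix $\left(\begin{smallmatrix}2&-i\tau\\ i\tau&0\end{smallmatrix}\right)$. Put
\[
k^2=\sqrt{1+\tau^2}+1,\qquad \kappa^2=\sqrt{1+\tau^2}-1,\qquad \mu=\tau/k^2\in(-1,1).
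\]
The eigenvalues are $k^2$ and $-\kappa^2$, with orthogonal eigenvectors $(1,i\mu)$ and $(i\mu,1)$. We define real functions $p,q$ by
\[
(\hat a,\hat b)=\hat p\,(1,i\mu)+\hat q\,(i\mu,1),\qquad\text{so that}\quad \hat q=\frac{\hat b-i\mu\hat a}{1+\mu^2},
\]
and denote the same components of $N(v)$ by $N_p,N_q$. Equation \eqref{v} becomes
\begin{equation}\label{pq}
(\Delta+k^2)\hat p=-\hat N_p,\qquad(\Delta-\kappa^2)\hat q=-\hat N_q .
\end{equation}
Thus $p$ oscillates in $r$ and $q$ is evanescent. The decay rate $\kappa$ vanishes at $\tau=0$, which is the missing gap. The diagonalization also gives
\begin{equation}\label{coer}
\langle\mathcal Av,v\rangle\ge\|v\|_{1/2}^2-4\|q\|_{1/2}^2 .
\end{equation}
For real $g$, the regular solution of the linearized equation with $q=0$ and $\re v(0,t)=g(t)$ is
\begin{equation}\label{vg}
v_g(r,t)=\frac1{2\pi}\int(1-\mu)\,J_0(kr)\,\hat g(\tau)\,e^{i\tau t}\,d\tau .
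\end{equation}

\begin{theorem}\label{t1}
There are constants $\gamma_0,C>0$ with the following property. Let $g$ be a real Schwartz function with $\gamma=\|g\|_{H^{1/4}(\mathbb R)}\le\gamma_0$. Then \eqref{nls} has a radial solution $u\in C^\infty(\mathbb R^2\times\mathbb R)$ such that
\[
\re u(0,t)=1+g(t)\ \text{ for all }t,\qquad u(r,t)\to1\ \text{ as }r+|t|\to\infty,
\]
and
\begin{equation}\label{close}
|u-1-v_g|\le C\min\Big\{\gamma^2,\ \gamma\Big(\frac{\log(2+r)}{1+r}\Big)^{1/2}\Big\}.
\end{equation}
\end{theorem}

A short pulse of any height has small $H^{1/4}$ norm. This gives isolated peaks of any height.

\begin{corollary}\label{c1}
Let $A>1$ and $\eta>0$. There is $K$ such that, for all large $\lambda$, Eq.~\eqref{nls} has a smooth global solution that tends to $1$ as $r+|t|\to\infty$ and satisfies
\[
A\le|u(0,0)|\le\sup|u|\le A+\eta,\qquad |u-1|\le\eta\ \text{ outside }\{r\le K/\lambda,\ |t|\le K/\lambda^2\}.
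\]
\end{corollary}

\begin{proof}
Take $g(t)=g_1(\lambda^2t)$ with $g_1=(A-1)e^{-t^2}$. Then $\gamma=O(\lambda^{-1/2})$, so $u-1-v_g=O(\lambda^{-1})$ uniformly. We have $\re u(0,0)=A$. Since $\hat g$ is positive and even while $\mu$ is odd, \eqref{vg} gives $|v_g|\le A-1$.

Since $k\ge|\tau|^{1/2}$, we have $v_g(\rho/\lambda,\sigma/\lambda^2)=O(\rho^{-1/2})$ uniformly in $\lambda$ and $\sigma$. For bounded $\rho$, dominated convergence shows that this function converges, uniformly in $\sigma$, to
\[
\frac1\pi\int_{-\infty}^0J_0(|\tau|^{1/2}\rho)\,\hat g_1(\tau)e^{i\tau\sigma}d\tau .
\]
By the Riemann-Lebesgue lemma the limit tends to zero as $|\sigma|\to\infty$, uniformly for bounded $\rho$.
\end{proof}

Because $v_g$ is linear in $g$, sums of translated pulses give any finite sequence of peaks at prescribed times, with heights prescribed up to $\eta$.

\subsubsection{Proof of Theorem \ref{t1}}

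We first solve a problem of period $P\ge2$ on the disc of radius $D=P$, and then let $P\to\infty$. Until Step 5, $g$ is smooth and $P$-periodic, $\gamma=\|g\|_{1/4}$, and $v_g$ is the Fourier series corresponding to \eqref{vg}. The bounds $|J_0|\le1$ and $|J_0(x)|+|J_1(x)|\lesssim x^{-1/2}$ give
\begin{equation}\label{lin}
\|v_g\|_{1/4}\lesssim\gamma,\qquad[v_g]\lesssim\gamma r^{-1/2}.
\end{equation}

\emph{Step 1: the fixed point problem.} Let $X=C([0,D];H^{1/2})\cap C^1([0,D];L^2)$, with norm
\[
\|z\|_X=\sup_r\,(1+r)^{1/2}[z](r).
\]
For $z\in X$ put $v=v_g+z$ and $N=N(v)$. Let $\mathcal T_g(z)$ be the function with components
\begin{equation}\label{T}
\hat q=\int_0^DG_\kappa\hat N_q\,s\,ds,\qquad \hat p=-i\mu\,\hat q|_{r=0}\,J_0(kr)+\int_0^rS_k\hat N_p\,s\,ds .
\end{equation}
If $z=\mathcal T_g(z)$, then $v$ solves \eqref{pq} and $\re v(0,t)=g(t)$.

By \eqref{k1} and \eqref{k2}, the integrals in \eqref{T} gain half a derivative in $t$. Fix $P$ and a bounded set of $z$. By \eqref{prod}, $\mathcal T_g(z)$ is bounded in $H^{5/8}$ and its $r$-derivative is bounded in $H^{1/8}$. By the differential equation, its second $r$-derivative is bounded in $H^{-1}$. So the continuous map $\mathcal T_g:X\to X$ is compact, by the Arzel\`a-Ascoli theorem. Repeating the gain in the algebras $H^m$, $m>1/2$, shows that fixed points are smooth in $t$. Elliptic regularity then makes them smooth in space.

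We claim that there is $C_0\ge1$, independent of $P$, such that every fixed point with $\max(\gamma,\|z\|_X)\le\delta\le1$ satisfies
\begin{equation}\label{apriori}
\|z\|_X\le C_0(\gamma+\delta^{3/2}),\qquad\sup_r\|z\|_{5/8}\le C_0\delta^2 .
\end{equation}
Steps 2 and 3 prove this. In them $p,q$ are the components of $z$. Note that $v$ has the same $q$.

\emph{Step 2: the evanescent part.} By \eqref{lin}, $\|v\|_{1/4}\lesssim\delta(1+r)^{-1/2}$ and $[v]\lesssim\delta r^{-1/2}$. Interpolation and \eqref{prod} give
\begin{equation}\label{Nb}
\|N\|_{1/8}\lesssim\delta^2r^{-3/4}(1+r)^{-1/4}.
\end{equation}
Split $q=q_{\rm hi}+q_{\rm lo}$ into the frequencies $|\tau|>1$ and $|\tau|\le1$. In the first range $\kappa>1/2$ and $\kappa$ is comparable to $|\tau|^{1/2}$. Hence \eqref{k2} gives
\begin{equation}\label{qhi}
\|q_{\rm hi}\|_{5/8}+\|\partial_rq_{\rm hi}\|\lesssim\int_0^De^{-|r-s|/4}\|N\|_{1/8}\,ds\lesssim\frac{\delta^2}{1+r}.
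\end{equation}

For the low frequencies we use the continuity equation. Multiply \eqref{nls} by $\bar v$ and take the imaginary part. Since $\im N=(|u|^2-1)\im v$, the result is
\[
\im N=\tfrac12\partial_t|v|^2+r^{-1}\partial_r\big(r\im(\bar vv_r)\big).
\]
The real part of $N$ enters $\hat N_q$ with the factor $\mu$. For $|\tau|\le1$ we have $|\mu|\le|\tau|$, and $|\tau|$ is comparable to $\kappa$. Therefore
\[
\hat N_q=\kappa h_1+r^{-1}\partial_r(rh_2),\qquad|h_1|+|h_2|\lesssim\|N\|_{L^1}+\|v\|^2+\|v\|\,\|v_r\|\lesssim\frac{\delta^2}r .
\]
Insert this in \eqref{T} and integrate by parts. The boundary terms vanish, because $G_\kappa(r,D)=0$ and $sh_2\to0$ as $s\to0$. By \eqref{k3},
\[
|\hat q(r,\tau)|\lesssim\delta^2\log\Big(1+\frac1{|\tau|r}\Big)\quad(0<|\tau|\le1),\qquad|\hat q(r,0)|\lesssim\delta^2\log\frac Pr .
\]
The function $\log(1+1/x)$ is decreasing and square integrable on $(0,\infty)$, so
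\[
\|q_{\rm lo}\|^2\lesssim\delta^4\Big(\int_0^\infty\log^2\Big(1+\frac1{\tau r}\Big)d\tau+\frac1P\log^2\frac Pr\Big)\lesssim\frac{\delta^4}r .
\]
For $r\le1$ we use instead $r\hat q_r=\int_0^r(\kappa^2\hat q-\hat N_q)s\,ds$. With \eqref{Nb} it gives
\[
\|\partial_rq_{\rm lo}\|\le\tfrac12\sup_{[0,1]}\|q_{\rm lo}\|+C\delta^2 .
\]
Integrating inward from $r=1$, we obtain $[q_{\rm lo}]\lesssim\delta^2$ on $[0,1]$. Altogether,
\begin{equation}\label{qb}
\|q\|_{5/8}\lesssim\delta^2(1+r)^{-1/2}\ \text{ on }[0,D],\qquad\|q_r\|\lesssim\delta^2\ \text{ on }[0,1].
\end{equation}

\emph{Step 3: the oscillatory part.} From \eqref{T}, \eqref{k1}, \eqref{Nb} and \eqref{qb},
\[
\|p\|_{5/8}+\|p_r\|\lesssim\|q(0)\|_{5/8}+\int_0^r(s/r)^{1/2}\|N\|_{1/8}\,ds\lesssim\delta^2 .
\]
This proves the second bound in \eqref{apriori}, and shows that $[z]\lesssim\delta^2$ on $[0,1]$.

The decay for $r\ge1$ comes from the energy. We have $E(1)\lesssim\gamma^2+\delta^3$ and $\|w\|_{1/2}\lesssim\delta$. So \eqref{dE} gives $E(r)\le C(\gamma^2+\delta^3)$ on $[1,D]$. By \eqref{E}, \eqref{coer} and \eqref{qb},
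\[
\|w_r\|^2+\|w\|_{1/2}^2\le2E(r)+4r\|q\|_{1/2}^2+C\delta^3\lesssim\gamma^2+\delta^3 .
\]
Since $r^{1/2}v_r=w_r-w/(2r)$, this bounds $r^{1/2}[v]$. Subtracting $v_g$ and using \eqref{lin} completes the proof of \eqref{apriori}.

\emph{Step 4: existence.} We may assume $g\ne0$. Put $\delta=3C_0\gamma$, and let $\gamma$ be so small that $C_0\delta^{1/2}\le1/3$. By \eqref{apriori}, none of the maps $\mathcal T_{\sigma g}$, $0\le\sigma\le1$, has a fixed point with $\|z\|_X=\delta$.

At $\sigma=0$, a fixed point in this ball obeys $\|z\|_X\le C_0\|z\|_X^{3/2}$, so it is zero. Its index is one, because $\mathcal T_0(z)=O(\|z\|_X^2)$. By homotopy invariance of the Leray-Schauder degree, $\mathcal T_g$ has a fixed point, and it satisfies
\begin{equation}\label{final}
[z]\lesssim\gamma(1+r)^{-1/2},\qquad\|z\|_{5/8}\lesssim\gamma^2 .
\end{equation}

\emph{Step 5: the limit $P\to\infty$.} For a Schwartz function $g$, apply the above to $g_P=\sum_ng(\cdot+nP)$. By convergence of Riemann sums, $\|g_P\|_m\to\|g\|_m$ for every $m$, and $v_{g_P}\to v_g$ locally uniformly.

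Suppose that, for some $m>1/2$, $\|v\|_m$ is bounded by a polynomial in $r$ independent of $P$. Then so is $\|N\|_m$. By \eqref{k1} and \eqref{k2}, with \eqref{qb} for $q_{\rm lo}$, so is $\|v\|_{m+1/2}$. Starting from $m=5/8$, we find that all $t$-derivatives are locally bounded uniformly in $P$. Interior elliptic estimates give the same for space derivatives.

A subsequence therefore converges in $C^\infty_{\rm loc}$ to a solution $u=1+v_g+z$ with $\re u(0,t)=1+g(t)$. The bounds \eqref{final} persist on $\mathbb R$, by Fatou's lemma applied to the difference-quotient form of the norms. Inequality \eqref{log}, with $\Omega=(2+r)^4$, and the embedding $H^{5/8}\subset L^\infty$ now give \eqref{close}. As $v_g=O(r^{-1/2})$, we conclude that $u\to1$ as $r\to\infty$, uniformly in $t$.

Finally, $r\mapsto u(r,\cdot)-1$ is bounded in $H^{5/8}$ and Lipschitz in $L^2$. It is thus continuous into $H^{9/16}$, which embeds in the space $C_0(\mathbb R)$ of continuous functions vanishing at infinity. The image of a compact $r$-interval is compact in $C_0(\mathbb R)$. Hence $u\to1$ as $|t|\to\infty$, uniformly on that interval. \qed

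\subsection{Case 2: localization in space and periodicity in time}

\subsubsection{Characteristics of breathers}

In one dimension, a KM breather of short period is a bright soliton beating against the background. In the plane the soliton is the Townes profile $Q$, the positive radial decaying solution of $\Delta Q-Q+Q^3=0$. It behaves like a multiple of $r^{-1/2}e^{-r}$ at infinity.

\begin{theorem}\label{t2}
There are $\lambda_0,C>0$ such that, for every $\lambda\ge\lambda_0$, Eq.~\eqref{nls} has a smooth radial solution of period $2\pi/\lambda^2$ with
\[
\sup_{r,t}\big|u(r,t)-\lambda Q(\lambda r)e^{i\lambda^2t}\big|\le C,\qquad\lim_{r\to\infty}\sup_t|u(r,t)-1|=0 .
\]
The density $|u|^2$ is not stationary.
\end{theorem}

The peak-to-background ratio is $\lambda Q(0)+O(1)$. No resonant values of $\lambda$ have to be excluded.

\subsubsection{Proof of Theorem \ref{t2}}

Put $\eps=1/\lambda$ and $W=Qe^{it}$. Substituting $1+v=W/\eps+y$ in \eqref{v} gives
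\begin{equation}\label{y}
(\Delta+i\partial_t+B)y=-M(y),
\end{equation}
where
\[
By=2Q^2y+W^2\bar y,\qquad M(y)=\eps\big(2|y|^2W+y^2\bar W-W\big)+\eps^2(|y|^2-1)y .
\]
We work with functions $y=\sum_ny_n(r)e^{int}$ whose coefficients are real. Both $B$ and $M$ preserve this class, and $(By)_n=Q^2(2y_n+y_{2-n})$. We write $y_-$ and $y_+$ for the parts with $n<0$ and $n>0$, and $y_\perp=y_-+y_+$.

\emph{Step 1: the linear problem.} The operator $B$ couples only the modes $1-j$ and $1+j$. We need the following fact, which is proved in the Appendix.

\begin{lemma}\label{spec}
Let $j\ge0$ be an integer and let $\zeta=\zeta_{1-j}e^{i(1-j)t}+\zeta_{1+j}e^{i(1+j)t}$ solve $(\Delta+i\partial_t+B)\zeta=0$. If $\zeta$ is bounded at $r=0$ and decays exponentially, then $\zeta=0$.
\end{lemma}

Define $\cG$ mode by mode, with the kernel $S_{\sqrt{-n}}$ for $n\le0$ and the whole-plane kernel $G_{\sqrt n}$ for $n>0$. Then $(\Delta+i\partial_t)\cG h=-h$, and Lemma~\ref{kern} gives
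\begin{equation}\label{G}
\begin{gathered}
{[\cG h_-]}\lesssim\int_0^r(s/r)^{1/2}\|h_-\|\,ds,\qquad[\cG h_+]\lesssim\int_0^\infty e^{-|r-s|/2}\|h_+\|\,ds,\\
|\cG h_0|+r|\partial_r\cG h_0|\le\int_0^r\Big(1+\log\frac rs\Big)|h_0|\,s\,ds .
\end{gathered}
\end{equation}
Let $\mathcal Y$ be the space with norm $(\int_0^\infty e^{2r}\|h\|^2dr)^{1/2}$. Let $\mathcal J$ be the span of the free waves $J_0(\sqrt{-n}\,r)e^{int}$, $n\le0$.

\begin{lemma}\label{inv}
(a) There are a finite-dimensional $\mathcal J_*\subset\mathcal J$ and a bounded linear map $h\mapsto(\tilde h,\omega)$ from $\mathcal Y$ to $\mathcal Y\times\mathcal J_*$ such that $\cR h=\cG\tilde h+\omega$ solves $(\Delta+i\partial_t+B)\cR h=-h$.

(b) The homogeneous equation has a regular solution $\varphi=\varphi_0+\varphi_2e^{2it}$, equal to $\cG B\varphi$ plus a constant, with
\[
\varphi_0=c_0+c_1\log r+O(e^{-r/2}),\qquad\varphi_2=O(e^{-r/2}),\qquad(c_0,c_1)\ne(0,0).
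\]
These expansions at infinity may be differentiated once.
\end{lemma}

\begin{proof}
(a) We must solve $(I-B\cG)\tilde h-B\omega=h$. The operator $B\cG$ is compact on $\mathcal Y$, by \eqref{G}, the bound $Q^2\lesssim e^{-2r}$ and the Arzel\`a-Ascoli theorem. So $I-B\cG$ is Fredholm of index zero. It suffices to show that a functional vanishing on its range and on $B\mathcal J$ is zero.

Write the functional as $\int\langle\zeta,\cdot\rangle\,r\,dr$ with $re^{-r}\zeta\in L^2$. Since $B$ is symmetric, the first condition reads
\[
\zeta_n(s)=\int_s^\infty S_{\sqrt{-n}}(r,s)(B\zeta)_n\,r\,dr\quad(n\le0),\qquad\zeta_n(s)=\int_0^\infty G_{\sqrt n}(r,s)(B\zeta)_n\,r\,dr\quad(n>0).
\]
Thus each $\zeta_n$ solves $(\Delta-n)\zeta_n=-(B\zeta)_n$, decays exponentially, and is at most logarithmic at the origin. For $n>0$ the formula then shows that $\zeta_n$ is bounded. For $n\le0$ the singular term carries the factor $\int_s^\infty J_0(\sqrt{-n}\,r)(B\zeta)_n\,r\,dr$. By the second condition this factor is $O(s^2|\log s|)$, so $\zeta_n$ is again bounded. Lemma~\ref{spec} gives $\zeta=0$.

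(b) Restrict to the modes $0$ and $2$. The map $(h,c)\mapsto h-B(\cG h+c)$, $c\in\mathbb R$, has index one, so its kernel contains a nonzero element. Put $\varphi=\cG h+c$. Then $h=B\varphi$, and hence $\varphi\ne0$. The expansions follow from the formula for $S_0$ and from \eqref{k2}. Lemma~\ref{spec} with $j=1$ excludes $c_0=c_1=0$.
\end{proof}

\emph{Step 2: a truncated problem.} Let $\ell=1/\eps$, $\eta=1/\log\ell$ and $y^\eps=\varphi/\varphi_0(\ell)$. For small $\eps$, whether or not $c_1$ vanishes, $y^\eps$ is uniformly bounded on $[0,\ell]$ and
\begin{equation}\label{ye}
y_0^\eps(\ell)=1,\qquad\ell\,|\partial_ry_0^\eps(\ell)|+\eps\int_0^\ell|y_0^\eps-1|\,dr\lesssim\eta,\qquad[y^\eps_\perp]\lesssim e^{-r/2}.
\end{equation}
Let $y^*$ be $y^\eps$ with its zero mode replaced by $1$ for $r\ge\ell$. We measure $z=y-y^*$ by
\[
m_z(r)=(1+\eps r)^{1/2}|z_0|+\eps^{-1/2}(1+r)^{1/2}\|z_\perp\|_{1/2}.
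\]
Fix $D>\ell$ and $0<\delta\le1$. For $z\in C([0,D];H^{1/2})$ put $\tilde z=z\min(1,\delta/m_z)$. Let $\tilde M=M(y^*+\tilde z)$ for $r\le D$, and $\tilde M=0$ for $r>D$. Since $m_{\tilde z}\le1$ and $H^{1/2}\subset L^6$,
\begin{equation}\label{Mb}
\begin{aligned}
\|\tilde M_\perp\|&\lesssim\eps e^{-r/2}+\eps^{5/2}(1+r)^{-1/2},\\
|\tilde M_0|&\lesssim\eps e^{-r/2}+\eps^{5/2}+\eps^2\big(|y^*_0-1|+|\tilde z_0|\big).
\end{aligned}
\end{equation}
In particular $\|\tilde M\|\lesssim\eps$. So \eqref{G} gives $\|\cG\tilde M\|_{1/2}\lesssim\eps(1+r)^2$ and $\|B\cG\tilde M\|_{\mathcal Y}\lesssim\eps$. The function
\begin{equation}\label{map}
y=y^\eps+\cG\tilde M+\cR B\cG\tilde M
\end{equation}
solves $(\Delta+i\partial_t+B)y=-\tilde M$. It can also be written as
\begin{equation}\label{boot}
y=\cG(By+\tilde M)+\omega,
\end{equation}
with $\omega$ bounded in a fixed finite-dimensional subspace of $\mathcal J$.

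As in \eqref{prod}, $\tilde M$ is bounded in $H^{1/8}$. By \eqref{boot}, $y$ is then bounded in $H^{5/8}$ and $y_r$ in $L^2$ on $[0,D]$, independently of $z$. So the continuous map $z\mapsto y-y^*$ has relatively compact range, and Schauder's theorem gives a fixed point $z$. We now choose $\delta$ so that $m_z<\delta$ on $[0,D]$. The truncation is then inactive and $y$ solves \eqref{y} there.

\emph{Step 3: the region $r\le\ell$.} From \eqref{G}, \eqref{Mb}, \eqref{map} and Lemma~\ref{inv}(a),
\begin{equation}\label{zpm}
[z_+]\lesssim\eps(1+r)^{-1/2}\ \text{ on }[0,D],\qquad[z_-]\lesssim\eps(1+r)^{-1/2}\ \text{ on }[0,\ell].
\end{equation}
Consider the zero mode on $[0,\ell]$. The last term of \eqref{map} and the term $\eps e^{-r/2}$ in \eqref{Mb} contribute $O(\eps\log\ell)$. For the remaining terms we use $s(1+\log(r/s))\le r\le\ell$ and \eqref{ye}. This gives
\[
|z_0|+r|\partial_rz_0|\lesssim\eps\log\ell+\eps^{1/2}+\eta+\eps\int_0^r|z_0|\,ds .
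\]
By Gronwall's inequality the left side is $O(\eta)$. Hence $m_z\le C_1\eta$ on $[0,\ell]$, with $C_1$ independent of $\delta$, $D$ and $\eps$.

\emph{Step 4: the region $r\ge\ell$.} Take $\delta=K\eta$ with $K>\max(1,C_1)$. Suppose that $m_z$ first reaches $\delta$ at $r_*\in(\ell,D]$. On $[\ell,r_*]$ the function
\[
v=W/\eps+y-1=z+y_\perp^\eps+W/\eps
\]
solves \eqref{v}. Its last two terms lie in the modes $n=1,2$ and are $O(\eps^{-1}e^{-r/2})$. So $w=r^{1/2}v$ satisfies $\|w\|_{1/2}\lesssim\delta\eps^{-1/2}$, and $\|w_+\|_{1/2}\lesssim\eps$ by \eqref{zpm}.

At $r=\ell$, Step 3 and \eqref{ye} give
\[
|w_0|\lesssim\eta\eps^{-1/2},\qquad|\partial_rw_0|\lesssim\eta\eps^{1/2},\qquad[w_\perp]\lesssim\eps .
\]
Therefore $E(\ell)\lesssim\eps\eta^2$, and \eqref{dE} yields $E\le C\eps(\eta^2+\delta^3)$ on $[\ell,r_*]$.

In \eqref{E} we have $\langle iw_t,w\rangle=-2\pi\sum nw_n^2$ and $\|\re w\|^2\ge2\pi w_0^2$. The cubic term is $O(\eps\delta^3)$, and the modes $n>0$ contribute $O(\eps^2)$ to $\langle iw_t,w\rangle$. All other terms are nonnegative. Hence
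\[
\eps^2w_0^2+\|w_\perp\|_{1/2}^2\lesssim\eps(\eta^2+\delta^3),
\]
which implies $m_z(r_*)^2\le C_2(\eta^2+\delta^3)$ with $C_2$ independent of $K$. Fix $K$ with $K^2>2C_2$, and then take $\eps$ so small that $\delta\le1$ and $C_2\delta<1/2$. We get $m_z(r_*)<\delta$, a contradiction.

\emph{Step 5: the limit $D\to\infty$.} Iterating \eqref{boot}, as in Step 5 of Case 1, bounds every $\|y\|_m$ by a polynomial in $r$ independent of $D$ and $\eps$. A subsequence converges in $C^\infty_{\rm loc}$ to a solution of \eqref{y} with $m_z\le\delta$ on $[0,\infty)$. Taking $\Omega$ to be a large power of $2+r$ in \eqref{log}, we find
\[
|z|\lesssim(1+\eps r)^{-1/2}+\Big(\frac{\log(2+r)}{1+r}\Big)^{1/2}.
\]
So $y$ is bounded uniformly in $\eps$ and tends to $1$ as $r\to\infty$, uniformly in $t$. The required solution is $u=\lambda Q(\lambda r)e^{i\lambda^2t}+y(\lambda r,\lambda^2t)$.

For bounded $r$, \eqref{map} gives $\|y-y^\eps\|=O(\eps)$. Thus, in $L^2$,
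\[
|W+\eps y|^2=Q^2+\frac{2\eps\,Q\,(\varphi_0+\varphi_2)}{\varphi_0(\ell)}\cos t+O(\eps^2).
\]
Here $|\varphi_0(\ell)|\lesssim\log\ell$. Also $\varphi_0+\varphi_2\not\equiv0$, since otherwise \eqref{Lpm} below would force $\varphi=0$. So the density oscillates when $\eps$ is small. \qed

\section{Vector localized solutions of two-component BECs}

In the two-component model of \cite{msk}, each $\psi_j$ obeys \eqref{gp} with $|\psi|^2$ replaced by $|\psi_1|^2+|\psi_2|^2$. Applying \eqref{lens} to both components gives
\begin{equation}\label{man}
i\partial_tu_j+\Delta u_j+(|u_1|^2+|u_2|^2-1)u_j=0,\qquad j=1,2 .
\end{equation}
Multiplying the solutions of Sec.~3 by a constant unit vector gives vector RWs and breathers localized in both directions. There are also breathers whose components are not proportional. As for one-dimensional beating solitons \cite{park}, they arise by rotating a two-frequency state.

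\begin{theorem}\label{t3}
For all large $\lambda$ there are smooth real radial functions $U,V$ with $|U|+|V-\lambda Q(\lambda r)|\le C$ and $(U,V)\to(1,0)$ as $r\to\infty$, such that
\[
u_1=U\cos\vartheta+Ve^{i\lambda^2t}\sin\vartheta,\qquad u_2=U\sin\vartheta-Ve^{i\lambda^2t}\cos\vartheta
\]
solves \eqref{man} for every $\vartheta$.
\end{theorem}

\begin{proof}
Put $\eps=1/\lambda$, $U=y_0(\lambda r)$ and $V=(Q/\eps+y_1)(\lambda r)$. For $y=(y_0,y_1)\in\mathbb R^2$ the system becomes $(\Delta-n)y_n+(By)_n=-M_n$, $n=0,1$, where $B=\operatorname{diag}(Q^2,3Q^2)$ and
\[
M=\eps Q\,\big(2y_0y_1,\ y_0^2+3y_1^2-1\big)+\eps^2(|y|^2-1)y .
\]
This has the form \eqref{y} with only the modes $0$ and $1$ present, and $M$ obeys \eqref{Mb}.

The analogue of Lemma~\ref{spec} holds. For $n=1$ it is the case $j=0$. For $n=0$, the first step in the proof of that lemma shows that an exponentially decaying solution of $(\Delta+Q^2)\zeta_0=0$ vanishes. So Lemma~\ref{inv} holds with $\varphi=(\varphi_0,0)$, where $\varphi_0$ is the regular solution of $(\Delta+Q^2)\varphi_0=0$.

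For $v=(y_0-1,\,y_1+Q/\eps)$, formulas \eqref{E} and \eqref{dE} hold with Euclidean norms, with $\re w$ replaced by $w_0$ and $\langle iw_t,w\rangle$ by $-w_1^2$. The construction in Steps 2 to 5 of Case 2 uses only these properties.
\end{proof}

The total density $U^2+V^2$ is stationary. The two component densities contain the terms $\pm UV\sin2\vartheta\cos\lambda^2t$, so they oscillate in antiphase.

\section{Conclusion}

We have shown that RWs and KM breathers of the attractive quasi-two-dimensional GP equation need not be ridges. There are smooth global RWs of arbitrary height that return to the background in every direction of space and time. There are also scalar and vector breathers with a Townes core. Transformation \eqref{lens} places all of them in the traps considered in \cite{msk}.

The solutions are exact but are not given in closed form, and we prove neither uniqueness nor stability. Their tails are slowly decaying cylindrical waves. Localization here means uniform convergence to the background, and we do not claim that $u-1$ has finite energy or is square integrable in space and time. The breather cores are strongly nonlinear. The RW peaks form by dispersive focusing, as in \cite{bpss}, and the nonlinear analysis is what prevents the modulational instability from developing before or after the peak. We leave open whether a RW localized in this sense can have a strongly nonlinear core.

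\appendix
\section{Appendix}

\subsection*{Proof of Lemma \ref{kern}}

We have $|J_0|\le1$, $|J_0|+|J_1|+|Y_0|\lesssim x^{-1/2}$ and $|Y_1|\lesssim x^{-1/2}+x^{-1}$. So the left side of \eqref{k1} is at most $C((s/r)^{1/2}+s/r)$.

For the other two bounds, scale to $\kappa=1$. Recall that $I_1\le I_0\lesssim(1+x)^{-1/2}e^x$, $K_0\lesssim x^{-1/2}e^{-x}$ and $K_0\le K_1\lesssim x^{-1}(1+x)^{1/2}e^{-x}$.

If $s\ge r$, both $G_1$ and $|\partial_rG_1|$ are at most $I_0(r)K_0(s)$, and
\[
sI_0(r)K_0(s)\lesssim(1+s-r)^{1/2}e^{r-s}.
\]
If $s<r$, both are at most $2I_0(s)K_1(r)$, because $K_0(D)I_1(r)/I_0(D)\le K_1(r)$. Since $x(1+x)^{-1/2}$ increases, $sI_0(s)K_1(r)\lesssim e^{s-r}$. This proves \eqref{k2}.

As a function of $s$, $G_1$ is nonnegative, increases up to $s=r$ and then decreases. So $\int|\partial_sG_1|\,ds\le2I_0(r)K_0(r)$. Moreover
\[
\int_0^DG_1\,ds\le K_0(r)\int_0^rI_0\,ds+I_0(r)\int_r^\infty K_0\,ds\lesssim I_0(r)K_0(r).
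\]
As $I_0(r)K_0(r)\lesssim\log(1+1/r)$, this proves \eqref{k3}. The case $\kappa=0$ is immediate. \qed

\subsection*{Proof of Lemma \ref{spec}}

Let $L_+=-\Delta+1-3Q^2$ and $L_-=-\Delta+1-Q^2$. We use two classical facts. First, $L_+$ has no radial kernel in $L^2(\mathbb R^2)$ \cite{wein,kwong}, which settles $j=0$. Second, the quadratic form of $L_+$ is nonnegative on real $H^1(\mathbb R^2)$ functions orthogonal to $Q$ \cite{wein}.

For $j\ge2$ the lemma follows from Kim's theorem that the linearization at the ground state has no embedded eigenvalues away from the thresholds \cite{kim}. We also need the threshold $j=1$, so we give a direct proof for all $j\ge1$. The idea of working with the phase gradient is taken from \cite{kim}.

We first find the behaviour at infinity. Put $\nu=\sqrt{1+j}>1$. If $\zeta=O(e^{-\sigma r})$ with $\sigma>0$, then $B\zeta=O(e^{-(\sigma+2)r})$. The free equation of the mode $1-j$ has no exponentially decaying solution. So variation of constants gives
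\[
\zeta_{1-j}=O(e^{-(\sigma+1)r}),\qquad\zeta_{1+j}=cK_0(\nu r)+O(e^{-(\sigma+1)r}),
\]
and likewise for the derivatives. After finitely many repetitions we may take $\sigma=\nu$. If $c=0$, further repetition shows that $\zeta$ and $\zeta_r$ decay faster than any exponential. For a linear system with bounded coefficients on $[1,\infty)$, this forces $\zeta=0$. So we may assume $c>0$.

The functions $\alpha_\pm=\zeta_{1-j}\pm\zeta_{1+j}$ are smooth on $\mathbb R^2$ and satisfy
\begin{equation}\label{Lpm}
L_+\alpha_+=j\alpha_-,\qquad L_-\alpha_-=j\alpha_+ .
\end{equation}
Define $\xi$ by $(\alpha_-/Q)'=jr\xi$; it is smooth up to $r=0$. The second equation becomes
\[
(r^2Q^2\xi)'=-rQ\alpha_+,\qquad\text{so}\qquad\xi=\frac1{r^2Q^2}\int_r^\infty Q\alpha_+\,s\,ds .
\]
Since $c>0$ and $\nu>1$, $\xi$ is positive for large $r$ and tends to zero.

Let $r_1$ be the last zero of $\xi$, or $0$ if it has none. Let $r_0$ maximize $\xi$ on $[r_1,\infty)$, and put $\xi_0=\xi(r_0)$. Then $0<\xi\le\xi_0$ on $[r_0,\infty)$, and either $r_0=0$ or $\xi'(r_0)=0$. Define $\phi=0$ for $r<r_0$ and
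\[
\phi=-\frac1{rQ}\big(r^2Q^2(\xi-\xi_0)\big)'=\alpha_++2\xi_0(Q+rQ')\qquad(r\ge r_0).
\]
If $r_0>0$ then $\phi(r_0)=0$, so in both cases $\phi\in H^1(\mathbb R^2)$. The first expression shows that $\int\phi Q\,r\,dr=0$. Since $L_+(Q+rQ')=-2Q$, the quadratic form of $L_+$ at $\phi$ is $2\pi$ times
\[
\int_{r_0}^\infty(j\alpha_--4\xi_0Q)\,\phi\,r\,dr=-j\int_{r_0}^\infty\frac{\alpha_-}Q\big(r^2Q^2(\xi-\xi_0)\big)'dr=j^2\int_{r_0}^\infty r^3Q^2\,\xi\,(\xi-\xi_0)\,dr<0 .
\]
This contradicts the second classical fact. \qed

\begin{thebibliography}{99}
\bibitem{pere} D.H. Peregrine, J. Austral. Math. Soc. B \textbf{25}, 16 (1983).
\bibitem{akh} N. Akhmediev, A. Ankiewicz, J.M. Soto-Crespo, Phys. Rev. E \textbf{80}, 026601 (2009).
\bibitem{blud} Yu.V. Bludov, V.V. Konotop, N. Akhmediev, Phys. Rev. A \textbf{80}, 033610 (2009).
\bibitem{kuz} E.A. Kuznetsov, Sov. Phys. Dokl. \textbf{22}, 507 (1977).
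\bibitem{ma} Y.-C. Ma, Stud. Appl. Math. \textbf{60}, 43 (1979).
\bibitem{romero} A. Romero-Ros et al., arXiv:2304.05951.
\bibitem{chen} C.-A. Chen, C.-L. Hung, arXiv:1907.12550.
\bibitem{bakkali} B. Bakkali-Hassani et al., arXiv:2103.01605.
\bibitem{msk} K. Manikandan, M. Senthilvelan, R.A. Kraenkel, \emph{Amplification of matter rogue waves and breathers in quasi-two-dimensional Bose-Einstein condensates}, arXiv:1607.04087.
\bibitem{klein} C. Klein, N. Stoilov, arXiv:1911.00918.
\bibitem{cs} F. Coppini, P.M. Santini, arXiv:2605.26961.
\bibitem{adri} \emph{Experimentally tractable generation of high-order rogue waves in Bose-Einstein condensates}, arXiv:2406.06869.
\bibitem{laser} \emph{2D optical rogue waves in self-focusing Kerr-type media with spatially modulated coefficients}, Laser Phys. \textbf{25}, 085402 (2015).
\bibitem{bpss} J.L. Bona, G. Ponce, J.-C. Saut, C. Sparber, arXiv:1309.5023.
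\bibitem{gnt} S. Gustafson, K. Nakanishi, T.-P. Tsai, Ann. Henri Poincar\'e \textbf{8}, 1303 (2007).
\bibitem{henn} J. Henninger, arXiv:2606.07021.
\bibitem{sch} D. Scheider, arXiv:2001.04108.
\bibitem{ms} R. Mandel, D. Scheider, arXiv:2009.02028.
\bibitem{kirch} K. Kirchg\"assner, J. Differential Equations \textbf{45}, 113 (1982).
\bibitem{scheel} A. Scheel, Mem. Amer. Math. Soc. \textbf{165}, no. 786 (2003).
\bibitem{gs} M.D. Groves, G. Schneider, Commun. Math. Phys. \textbf{219}, 489 (2001).
\bibitem{kagan} Yu. Kagan, E.L. Surkov, G.V. Shlyapnikov, Phys. Rev. A \textbf{54}, R1753 (1996).
\bibitem{bg} H. Brezis, T. Gallouet, Nonlinear Anal. \textbf{4}, 677 (1980).
\bibitem{park} Q-H. Park, H.J. Shin, Phys. Rev. E \textbf{61}, 3093 (2000).
\bibitem{wein} M.I. Weinstein, SIAM J. Math. Anal. \textbf{16}, 472 (1985).
\bibitem{kwong} M.K. Kwong, Arch. Rational Mech. Anal. \textbf{105}, 243 (1989).
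\bibitem{kim} T. Kim, \emph{Absence of non-threshold embedded eigenvalues for nonlinear Schr\"odinger equations}, arXiv:2610.26111.
\end{thebibliography}

\end{document}
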